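# A short proof that Bernoulli free boundaries are graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varvaruca proved that the free boundary of a weak solution of a Bernoulli problem in a strip-like domain is a graph when the prescribed speed $h(Y)$ is decreasing and log-concave. In particular, steady irrotational gravity waves of finite depth cannot overhang. We give a short proof by comparing lengths. In the metric $h(Y)|dZ|$, an arc of the free boundary is strictly shorter than any path through the fluid with the same endpoints. Vertical segments are shortest paths in this metric, so there can be no overhang. The proof uses no regularity theory and needs no separate treatment of stagnation points. It also removes several hypotheses.

## 1. Introduction

### The problem

Write $Z=X+iY$, and fix $C,d>0$ and a function $h:(0,d]\to[0,\infty)$. Let $\mathcal S$ be a simple, locally rectifiable curve in $\{0<Y\le d\}$, parametrized by $\mathbb R$, with $X\to\pm\infty$ at its two ends. Let $\Omega$ be the domain between $\mathcal S$ and the real axis $\mathcal B$. Let $\widetilde\Omega$ be the union of $\Omega$, $\mathcal B$ and the mirror image of $\Omega$ in $\mathcal B$.

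A holomorphic function belongs to the Hardy space $H^1$ of a domain if its modulus has a harmonic majorant there. Problem **(B)** of [9, Definition 2.2] asks for $\Omega$ and $\omega=\varphi+i\psi$ with the following properties.

- **(B1)** $\omega$ is holomorphic in $\widetilde\Omega$ and continuous on its closure, and $\omega(\bar Z)=\overline{\omega(Z)}$.
- **(B2)** $\omega'\in H^1(\widetilde\Omega)$.
- **(B3)** $\psi=C$ on $\mathcal S$, and $|\omega'|=|\nabla\psi|$ has non-tangential limit $h(Y)$ almost everywhere on $\mathcal S$ with respect to arclength.
- **(B4)** $\omega'\ne0$ in $\widetilde\Omega$, and $1/\omega'\in H^1(\widetilde\Omega)$.

Gravity waves correspond to $h(Y)=\mathrm{const}\cdot\sqrt{d-Y}$. Points of $\mathcal S$ where $h=0$ are called stagnation points, and $\mathcal S$ may be singular there. No periodicity or convergence at infinity is assumed.

**Theorem.** *Let $h$ be continuous and nonincreasing on $(0,d]$, with $h>0$ and $\log h$ concave on $(0,d)$. Suppose that (B1)–(B3) hold. Then $\mathcal S$ has a locally absolutely continuous parametrization $w(t)=u(t)+iv(t)$, $t\in\mathbb R$, with*

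$$u'(t)>0\quad\text{for almost every }t,$$

*and $\mathcal S=\{X+i\eta(X):X\in\mathbb R\}$ for a continuous function $\eta$.*

### Previous results

For periodic waves of infinite depth, Spielvogel [4] derived a differential inequality for the tangent angle of the surface. In the smooth periodic case this inequality readily excludes overhanging; see Toland [6]. Shargorodsky and Toland [3] developed the Hardy-space theory of weak solutions in infinite depth. Varvaruca [8] proved the graph property in that setting, allowing many singularities. Later work on smooth waves with vorticity also uses the pressure and the tangent angle or Spielvogel's idea [1], [5, Proposition 16].

For strip-like domains, the best result I know is Varvaruca's [9, Theorem 3.6]. It is the theorem above under four further hypotheses: (B4), $h\in C^{1,\alpha}_{\rm loc}((0,d))$, strict monotonicity of $h$, and $h(d)=0$. (The arXiv version prints $v'>0$ in the conclusion. This is a misprint for $u'>0$, which is what is proved there.)

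I know of no other proof in that generality. After a conformal change of variables, the proof in [9] proceeds as follows.

1. A bootstrap adapted from [7] gives $C^{2,\alpha}$ regularity away from stagnation points.
2. Jensen's inequality gives $|\omega'|<h(Y)$ in $\Omega$.
3. Hopf's boundary lemma then gives Spielvogel's inequality, and two lemmas adapted from [3] control the tangent angle.
4. Four cases are distinguished according to the position of the stagnation points. In each, an auxiliary $C^1$ Jordan curve contradicts the theorem of turning tangents. The three cases with stagnation points rely on a construction from [8].

### What is new

We keep the conformal map and the inequality in item 2, and prove both below. Items 1, 3 and 4 are replaced by a one-line comparison of lengths, inequality (5), which is applied twice, and by one Schwarz reflection. The tangent angle is never introduced. The four further hypotheses are not needed.

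The comparison is a calibration argument, in the tradition of Hilbert's invariant integral, and the curves in Step 5 are the light rays of Fermat's principle and Snell's law. These devices are classical; the contribution is their use in this problem. The proof quotes only textbook complex analysis.

## 2. Preliminaries

For each $Y_0\in(0,d)$, the concave nonincreasing function $\log h$ has a supporting line at $Y_0$ of slope $-b\le0$. Thus

$$h(Y)\le h(Y_0)e^{-b(Y-Y_0)}\qquad(0<Y\le d).\tag{1}$$

In particular, $h$ is bounded. For convenience we set $h(Y)=h(d)$ for $Y>d$.

We use three classical theorems.

- **(C)** (Carathéodory.) A conformal map between Jordan domains extends to a homeomorphism of their closures.
- **(R)** (F. and M. Riesz [2, Theorems 2.2, 3.11, 3.12].) Let $f$ map the unit disc conformally onto the interior of a rectifiable Jordan curve. Then $f$ is absolutely continuous on the circle. For almost every $s$, the derivative $f'$ has a finite nonzero non-tangential limit $f'(e^{is})$, and $\frac{d}{ds}f(e^{is})=ie^{is}f'(e^{is})$.
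- **(P)** ([2, Theorem 3.1].) An $H^1$ function in the disc has non-tangential limits almost everywhere and is their Poisson integral.

The following routine lemma says that the maximum principle holds in the weak setting, and that $\mathcal S$ can be parametrized by the velocity potential $\varphi$.

**Lemma.**

*(a) If $g\in H^1(\widetilde\Omega)$ and the non-tangential limit of $|g|$ is at most $K$ almost everywhere on $\partial\widetilde\Omega$, then $|g|\le K$ in $\widetilde\Omega$.*

*(b) There is a locally absolutely continuous homeomorphism $w=u+iv:\mathbb R\to\mathcal S$, with $u(t)\to\pm\infty$ as $t\to\pm\infty$, such that*

$$\omega(w(t))=t+iC\ \text{ for all }t,\qquad h(v(t))\,|w'(t)|=1\ \text{ for a.e. }t.\tag{2}$$

*Proof.* Let $\Pi=\{z=x+iy:|y|<C\}$. The map $\tanh(\pi z/(4C))$ takes $\Pi$ onto the unit disc. The map $\tanh(\pi Z/(8d))$ takes $\widetilde\Omega$ onto a Jordan domain symmetric in the real axis, with the two ends going to $\pm1$. The Riemann map of the disc onto this domain, normalized to fix $0$ with positive derivative, is symmetric and fixes $\pm1$. By (C), we obtain a conformal map $W:\Pi\to\widetilde\Omega$ that is a homeomorphism of the closures, preserves the two ends, and takes the line $y=C$ onto $\mathcal S$. Put $w(t)=W(t+iC)$.

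For any rectangle $R=(x_1,x_2)\times(-C,C)$, the integral $\iint_R|W'|^2$ is the area of $W(R)$ and is finite. Hence almost every vertical cross-section of $\Pi$ has a rectifiable image. So for almost all $x_1<x_2$, the boundary of $W(R)$ is rectifiable.

Apply (R) to $W$ composed with a conformal map of the disc onto $R$. The latter map extends conformally across the arcs corresponding to the open sides of $R$. It follows that $w$ is locally absolutely continuous and that

$$\lim_{y\uparrow C}W'(t+iy)=w'(t)\ne0\quad\text{for a.e. }t.$$

For such $t$ we have $W(t+iy)-w(t)=-i(C-y)(w'(t)+o(1))$, so $W(t+iy)$ tends to $w(t)$ non-tangentially. Moreover, $w(E)$ has length $\int_E|w'|$ for Borel sets $E$, so null subsets of $\mathcal S$ have null preimages. Therefore non-tangential limits almost everywhere on $\mathcal S$ become, after composition with $W$, vertical limits almost everywhere on $y=C$. By symmetry the same holds on $y=-C$.

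Part (a) now follows from (P), applied to $g\circ W\in H^1(\Pi)$ transplanted to the disc.

By (a), $|\omega'|\le\sup h$. Every point of $\widetilde\Omega$ is within distance $d$ of the boundary, where $|\psi|=C$, so $\psi$ is bounded. The bounded harmonic function $\psi\circ W-y$ vanishes on $\partial\Pi$, and hence in $\Pi$. Thus $\omega(W(z))=z+c$ with $c$ real. After translating $z$ we may take $c=0$, which gives the first identity in (2). Letting $y\uparrow C$ in $\omega'(W)W'=1$ gives the second. ∎

## 3. Proof of the theorem

Let $w$ be as in the lemma. If $\omega'$ is constant, it is real by (B1). Then $w'$ is a positive constant by part (b), and the theorem holds. Assume from now on that $\omega'$ is not constant.

### Step 1. The speed bound

Fix $Y_0\in(0,d)$, take $b\ge0$ as in (1), and set

$$g(Z)=\frac{\omega'(Z)\,e^{-ib(Z-iY_0)}}{h(Y_0)},\qquad\text{so that}\qquad |g(Z)|=\frac{|\omega'(Z)|\,e^{b(Y-Y_0)}}{h(Y_0)}.\tag{3}$$

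The exponential factor is bounded, so $g\in H^1(\widetilde\Omega)$. By (B3) and (1), $|g|\le1$ almost everywhere on $\mathcal S$. The same holds on the mirror image of $\mathcal S$, because

$$|g(\bar Z)|=e^{-2bY}|g(Z)|.$$

By part (a) of the lemma, $|g|\le1$ in $\widetilde\Omega$.

If equality held at an interior point, $g$ would be a constant of modulus one. The last identity would then force $b=0$, making $\omega'$ constant. Hence $|g|<1$ in $\widetilde\Omega$. Evaluating at points of height $Y_0$, which was arbitrary, we get

$$|\omega'(Z)|<h(Y)\qquad(Z\in\Omega).\tag{4}$$

### Step 2. Arcs are shorter than chords

Define the weighted length of a rectifiable arc $\gamma$ by

$$L(\gamma)=\int_\gamma h(Y)\,|dZ|.$$

A *chord* is a compact $C^1$ arc $\gamma$ that lies in $\Omega$ except for its endpoints $w(s),w(t)\in\mathcal S$, where $s<t$. It *subtends* the arc $\sigma=w([s,t])$ of $\mathcal S$. By (2), (4) and the continuity of $\omega$ up to $\mathcal S$,

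$$\boxed{\,L(\sigma)=t-s=\bigl|\omega(w(t))-\omega(w(s))\bigr|\le\int_\gamma|\omega'|\,|dZ|<L(\gamma).\,}\tag{5}$$

This holds whether or not $\sigma$ contains stagnation points.

### Step 3. There is no vertical chord

Suppose that a chord $\gamma$ is a vertical segment. The subtended arc $\sigma$ passes through every height that $\gamma$ does, so

$$L(\sigma)\ge\int_\sigma h(Y)\,|dY|\ge L(\gamma).$$

This contradicts (5).

Now take $Z\in\Omega$ and consider the maximal open vertical segment in $\Omega$ through $Z$. Its upper end lies on $\mathcal S$. Its lower end therefore cannot lie on $\mathcal S$, and so lies on $\mathcal B$. We have shown that

$$X+iY\in\Omega\ \text{ and }\ 0<Y'\le Y\quad\Longrightarrow\quad X+iY'\in\Omega.\tag{6}$$

### Step 4. The free boundary is a graph

Suppose that $A,B\in\mathcal S$, with $B$ vertically above $A$. Applying (6) to points of $\Omega$ tending to $B$ shows that $[A,B]\subset\overline\Omega$. Since $A\notin\Omega$, (6) also shows that $[A,B]$ misses $\Omega$. Hence $[A,B]\subset\mathcal S$.

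Let $Z_0=X_0+iY_0$ be the midpoint of $[A,B]$. Then $0<Y_0<d$, and we let $g$ be the function (3) for this $Y_0$. Since $w$ is a homeomorphism, a small disc $D$ centred at $Z_0$ meets $\partial\Omega$ only in its vertical diameter. Exactly one open half of $D$ lies in $\Omega$.

The function $\omega-iC$ is real on the diameter. By Schwarz reflection, $\omega$ continues holomorphically to $D$, with $|\omega'|$ symmetric about the diameter. By (3), $g$ also continues to $D$, with $|g|$ symmetric about the diameter. So $|g|<1$ off the diameter, by Step 1. But (B3) and continuity give $|\omega'(Z_0)|=h(Y_0)$, that is, $|g(Z_0)|=1$. This contradicts the mean value property.

Thus $u$ is injective, and hence an increasing homeomorphism of $\mathbb R$. The curve $\mathcal S$ is the graph of the continuous function $\eta=v\circ u^{-1}$, and $\Omega=\{0<Y<\eta(X)\}$.

### Step 5. The derivative $u'$ is positive almost everywhere

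We repeat Step 3 with slightly tilted shortest paths. Fix $t_0$ such that $w'(t_0)$ exists and $h(v(t_0))|w'(t_0)|=1$. Almost every $t_0$ has this property. Write $w(t_0)=X_0+iY_0$.

Since $h(Y_0)>0$, we can choose $Y_1>Y_0$ with $h(Y_1)>0$, and then an open interval $I\ni X_0$ on which $\eta<Y_1$. For $0<\varepsilon<h(Y_1)$ put

$$\rho(Y)=\int_{Y_0}^{Y}\frac{\varepsilon\,ds}{\sqrt{h(s)^2-\varepsilon^2}}\qquad(Y_0\le Y\le Y_1).$$

Fix $\varepsilon$ so small that $X_0\pm\rho(Y_1)\in I$. Define two arcs and two functions by

$$\Gamma_\pm=\{X_0\pm\rho(Y)+iY:\ Y_0\le Y\le Y_1\},$$

$$\Phi_\pm(X,Y)=\pm\varepsilon X+\int_{Y_0}^Y\sqrt{h(s)^2-\varepsilon^2}\,ds\qquad(0<Y\le Y_1).$$

Then $|\nabla\Phi_\pm|=h(Y)$, and $\nabla\Phi_\pm$ is tangent to $\Gamma_\pm$.

We claim that neither $\Gamma_+$ nor $\Gamma_-$ meets $\Omega$. Each starts on $\mathcal S$ and ends above $\mathcal S$. If $\Gamma_\pm$ met $\Omega$, it would therefore contain a chord $\gamma$, with endpoints $A$ and $B$, say. The subtended arc $\sigma$ lies over $I$, hence below height $Y_1$. Therefore

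$$L(\gamma)=|\Phi_\pm(B)-\Phi_\pm(A)|\le\int_\sigma|\nabla\Phi_\pm|\,|dZ|=L(\sigma).$$

This contradicts (5) and proves the claim.

The claim says that $\eta(X_0\pm\rho(Y))\le Y$ for $Y_0\le Y\le Y_1$. Since $h$ is nonincreasing, $\rho(Y)\ge\varepsilon(Y-Y_0)/h(Y_0)$. Hence

$$\eta(X)-\eta(X_0)\le\frac{h(Y_0)}{\varepsilon}\,|X-X_0|\qquad\text{for }|X-X_0|\le\rho(Y_1).$$

Put $X=u(t)$, divide by $|t-t_0|$, and let $t\to t_0$ from each side. Because $u$ is increasing, we obtain

$$|v'(t_0)|\le\frac{h(Y_0)}{\varepsilon}\,u'(t_0).$$

Since $w'(t_0)\neq0$, this forces $u'(t_0)>0$. The theorem is proved. ∎
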